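\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,csquotes}

\title{Graviton Mass, Entanglement and the Hilbert Space of a Closed Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A closed universe whose matter is entangled with an external system was recently argued to have a massive graviton and, as a consequence, more than one quantum state. The argument rests on two solvable models and does not say how many states there are. We make the relation quantitative for interacting matter in any dimension $d\geq3$, assuming the standard properties of entanglement entropy and a large-volume limit. There are three results: \textbf{1)} The squared graviton mass $M^2$ is $8G$ times a moment of the conditional mutual information between the two systems, and it vanishes only in a product state; \textbf{2)} In the closed universe obtained by compactifying a black hole interior, the entanglement entropy is extensive if and only if the graviton is massive, with an explicit lower bound; \textbf{3)} For every conformal field theory in the state prepared without a defect, the entropy density $s$ of this universe obeys $(d-1)^{-2}\leq 2Gs/M^2\leq(d-1)^{-1}$. The observer's Hilbert space is therefore exponentially large in the volume, and for conformal matter the graviton mass fixes the exponent to within a factor $d-1$. The lower bounds are higher-dimensional counterparts of the interface inequality $c_{LR}\leq c_{\rm eff}$, which was recently proved in two dimensions.}

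\begin{document}
\maketitle

\section{Introduction}

Several arguments indicate that quantum gravity assigns a single state to a closed universe \cite{MV,HUZ}. The usual remedy is to include an observer \cite{CLPW,HUZ,AAIL}. In the version of Harlow, Usatyuk and Zhao the observer is entangled with a non-gravitational system outside the universe, and the entropy of this entanglement controls the size of the Hilbert space that survives (see also \cite{ARSSV}). The entropy itself is an input of their model.

Geng \cite{Geng} has proposed a dynamical origin for such an observer. He takes a closed FRW universe that is locally AdS$_d$ and entangles its matter with a non-gravitating copy. The graviton then acquires a mass $M$ through the Higgs mechanism of \cite{Porrati,ACK}. Operators can be dressed to the Goldstone vector, so the Hilbert space has more than one state. This is worked out for a free scalar and for the Karch-Randall braneworld \cite{KR}. It is also asserted, following \cite{GengCase}, that the mass grows with the amount of entanglement. No entropy is computed, however. It thus remains open whether the mass measures entanglement for general matter, and how large a Hilbert space a given mass guarantees.

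The closest known result is two-dimensional. For a conformal interface, Karch, Kusuki, Ooguri, Sun and Wang \cite{KKOSW} conjectured that the energy transmission coefficient $c_{LR}$ never exceeds the entanglement coefficient $c_{\rm eff}$. Gramaglia, Karch, Ooguri and Wang \cite{GKOW} have now proved this by relating $c_{LR}$ to a second derivative of the entropy and applying strong subadditivity. We use the same two ingredients. Their proof needs the entropy to depend on a single cross-ratio, which fails for a general interface when $d>2$. In higher dimensions the transmission has been computed holographically \cite{Arav}, but we know of no general bound relating it to entanglement.

In this paper we obtain such bounds. We set the AdS radius to one and, like \cite{Geng}, work at leading order in Newton's constant $G$. The basic object is a function $\sigma(r)\geq0$, the density of conditional mutual information between two points of an AdS-Rindler horizon $H_{d-2}$, one in each copy and at distance $r$. It is computed from the stress tensor two-point function in Equ.~(\ref{eq:sigmaW}). The first result is local, so it applies to any quotient of AdS, including the universe of \cite{Geng}.
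\begin{displayquote}
\textbf{Result 1.} \textit{For any matter theory,
\begin{equation}
M^2=8G\int_{H_{d-2}}dy\,\sigma(r)\cosh r\,,\label{eq:R1}
\end{equation}
and $M=0$ if and only if the two copies of AdS are in a product state.}
\end{displayquote}
The other two results concern the closed universe with spatial slices $S^1\times\Sigma$ that is obtained from a black hole interior. Let $L$ be the coordinate length of the circle, $A$ the area of the horizon $\Sigma$, and $S$ the entanglement entropy with the external system. Let $s=S/(LA)$ in the limit of large volume.
\begin{displayquote}
\textbf{Result 2.} \textit{For any matter theory,
\begin{equation}
s\geq2\int dy\,\sigma(r)e^{-r}=\frac{M^2}{4G}\,\langle1-\tanh r\rangle\,,\label{eq:R2}
\end{equation}
where the average is taken with weight $\sigma\cosh r$. Moreover, $s>0$ if and only if $M>0$.}

\textbf{Result 3.} \textit{For any conformal field theory in the state prepared without a defect,
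\begin{equation}
\frac{M^2}{2G(d-1)^2}\leq s\leq\frac{M^2}{2G(d-1)}\,.\label{eq:R3}
\end{equation}}
\end{displayquote}
The step that replaces the cross-ratio argument is geometric. Inside the region whose entropy we need, we inscribe a region bounded by a cut of a null plane, touching at one point. Boost symmetry gives the shape derivative of the inscribed region exactly, and strong subadditivity compares the two.

The paper is arranged as follows. In Sec.~\ref{sec:setup} we construct the closed universe, state our assumptions and define the graviton mass. In Sec.~\ref{sec:main} we derive the three results. In Sec.~\ref{sec:comments} we test them on the models of \cite{Geng} and discuss their consequences. We close in Sec.~\ref{sec:conclusion} with what remains open.

\section{Constructing the Closed Universe from a Black Hole Interior}\label{sec:setup}

\subsection{The Geometry}

We write AdS$_d$ as the universal cover of
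\begin{equation}
-UV-Y_0^2+\vec Y^2=-1\,,\qquad ds^2=-dUdV-dY_0^2+d\vec Y^2\,,\qquad\vec Y\in\mathbb R^{d-2}\,.
\end{equation}
The patch $Y_0>|\vec Y|$ is the massless hyperbolic black hole \cite{Emparan}. There $Y=\varrho\,y$, with $\varrho=\sqrt{1-UV}$ and $y\in H_{d-2}$. In the Kruskal coordinates
\begin{equation}
p=\frac{U}{1+\varrho}\,,\qquad q=\frac{V}{1+\varrho}\,,\qquad\varrho=\frac{1-pq}{1+pq}\,,
\end{equation}
the metric is
\begin{equation}
ds^2=\varrho^2\Big[-\frac{4\,dp\,dq}{(1-pq)^2}+dH_{d-2}^2\Big]\,.\label{eq:kruskal}
\end{equation}
The conformal boundaries are at $pq=-1$, and the right exterior is $U<0<V$. In the future interior we put $U=e^{-u}\sin t$ and $V=e^{u}\sin t$ with $0<t<\pi/2$. Identifying $u\sim u+L$ and replacing $H_{d-2}$ by a compact quotient $\Sigma$ of area $A$ gives the closed universe
\begin{equation}
ds^2=-dt^2+\sin^2t\,du^2+\cos^2t\,d\Sigma^2\,.\label{eq:universe}
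\end{equation}
For $d=3$ its slices are tori. The FRW universe $-dt^2+\cos^2t\,d\Sigma_{d-1}^2$ of \cite{Geng} is another quotient of AdS$_d$, introduced there as a model of a black hole interior.

\subsection{The Entangled State}\label{sec:assumptions}

We use two copies of the geometry. Copy 1 gravitates and copy 2 is the external system. Our results rest on three assumptions.
\begin{itemize}
\item \textbf{1) The state on the cover.} The two copies of AdS$_d$ carry unitary local field theories, which need not be equal or conformal. They are joined at the conformal boundary by a local boundary condition that preserves the common isometry group, including reflections. The state $\Omega$ is the vacuum, and it clusters. We call $\Omega$ \textit{transparent} if the matter is a CFT$_d$ and the copies are the two halves of the Einstein cylinder with no defect between them. Both models of \cite{Geng} are transparent.

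\item \textbf{2) The state on the quotient.} The two closed universes do not interact. They are in a pure state $\Psi$, invariant under common translations of $u$, which approaches $\Omega$ as $L$ and the injectivity radius of $\Sigma$ grow. Precisely, call $[u,u']\times\Sigma$ at fixed $t$ a \textit{slab}, and consider unions of slabs of fixed lengths. Per unit area, the derivatives of their entropies with respect to the slab ends converge to those in $\Omega$, and cutoff-independent combinations of their entropies stay bounded.

\item \textbf{3) Entropy.} With a covariant cutoff, the entropy depends only on the domain of dependence, is equal for complementary regions in a pure state, and is strongly subadditive. It is twice differentiable in the shape, and the diagonal part of its second null variation is a delta function without derivatives \cite{QFC,LLS}. Shape derivatives are continuous when a region is exhausted by growing parts of its Cauchy slice.
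\end{itemize}
States on the quotient are built as in \cite{Geng}: by quotienting the bulk for holographic matter, and by summing over images for free fields. The image sum always converges for $d=3$. For $d>3$ very light scalars can be unstable on $\Sigma$ \cite{Buchel}, and Assumption 2 excludes such cases. If $S/(LA)$ has no limit, our lower bounds refer to its lower limit and our upper bounds to its upper limit.

\subsection{The Goldstone Boson and the Graviton Mass}

We now recall the mechanism of \cite{Porrati,ACK} in a form that holds for any matter. As in \cite{Geng}, the mass is read off on the cover.

For a boundary vector field $\zeta$, let
\begin{equation}
\mathcal J[\zeta]=\int_{\partial}T^{(1)}_{ij}\zeta^iN^j=\int_\partial\zeta^aJ_a\,,
\end{equation}
with $N$ the outward normal of copy 1. This is the $\zeta$-charge that flows from copy 2 into copy 1. The operator $J_a$ is a boundary vector primary of dimension $d$. Its correlator with a bulk symmetric tensor has a single reflection-invariant structure, the symmetrized gradient of the bulk-to-boundary propagator of the Goldstone equation
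\begin{equation}
\nabla^iw_i=0\,,\qquad\big(\nabla^2-(d-1)\big)w_i=0\,.\label{eq:proca}
\end{equation}
Hence, for some constant $\mu$,
\begin{equation}
i\big\langle[\mathcal J[\zeta],T^{(1)}_{ij}]\big\rangle=-i\big\langle[\mathcal J[\zeta],T^{(2)}_{ij}]\big\rangle=\mu\,(\nabla_iw_j+\nabla_jw_i)\,,\qquad w=w^{\rm ret}-w^{\rm adv}\,,\label{eq:JT}
\end{equation}
where $w^{\rm ret}$ and $w^{\rm adv}$ are the retarded and advanced solutions with boundary value $\zeta$. The same $\mu$ appears for both copies because the boundary limit of either correlator is $\langle JJ\rangle$. In particular, $\langle JJ\rangle$ is proportional to $\mu$.

Equ.~(\ref{eq:proca}) says exactly that $h_{ij}=\nabla_iw_j+\nabla_jw_i$ is traceless and transverse. Being pure gauge, $h$ also obeys the massless equation $(\nabla^2+2)h=0$. Perturb the metric of copy 1 by this $h$, with $w=w^{\rm ret}$. The matter action changes by $\frac12\int T^{ij}h_{ij}=\mathcal J[\zeta]$, so the Kubo formula gives
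\begin{equation}
\delta\langle T^{(1)}_{ij}\rangle=-\mu\,h_{ij}\,,\label{eq:response}
\end{equation}
once $\langle T_{ij}\rangle\propto g_{ij}$ is absorbed into the cosmological constant. By symmetry, the response to transverse traceless tensors is a function of the Laplacian. Thus $-\mu$ is its value on the massless shell. Inserting it into the linearized Einstein equation $-\frac12(\nabla^2+2)h=8\pi G\,\delta\langle T\rangle$, we find
\begin{equation}
M^2=16\pi G\mu\,.\label{eq:mass}
\end{equation}

\section{Bounding the Entanglement by the Graviton Mass}\label{sec:main}

\subsection{The Entanglement Density between the Two Copies}\label{sec:density}

Let $R'\subset R$ be two regions that share a piece of their boundary, and remove from both a thin layer $\delta$ along that piece. Strong subadditivity for $R\setminus\delta$ and $R'$ reads
\begin{equation}
S(R\setminus\delta)-S(R)\geq S(R'\setminus\delta)-S(R')\,.\label{eq:ssa}
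\end{equation}
We will mostly apply this to regions that extend to the right in both copies and whose boundary in copy 1 is a cut $V=V(y)$ of the horizon $U=0$. Increasing $V(y)$ shrinks such a region. Define $f_R(y)=\delta S(R)/\delta V(y)$. Then
\begin{equation}
f_R(y_0)\geq f_{R'}(y_0)\qquad\text{if $R'\subset R$ and the two cuts touch at $y_0$.}\label{eq:mono}
\end{equation}
If the cuts agree near $y_0$, this is Equ.~(\ref{eq:ssa}). If they only touch, make them agree in a small ball and shrink the ball. The diagonal part of the second variation does not contribute, since by Assumption 3 it multiplies the difference of the cuts at $y_0$.

Now let $R[\gamma]$ be the region bounded by $U=V=0$ in copy 1 and by the cut $U=\gamma(y')$ of the null plane $V=0$ in copy 2. The boost $(U,V)\to(\lambda U,V/\lambda)$ gives $f_{R[\lambda\gamma]}=\lambda f_{R[\gamma]}$ for every $\lambda>0$. Sending $\lambda\to0$ shows that $f$ equals its own linearization. Therefore, for \textit{finite} $\gamma$,
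\begin{equation}
f_{R[\gamma]}(y)=\int dy'\,\sigma(r)\,\gamma(y')\,,\label{eq:linear}
\end{equation}
where $r$ is the distance between $y$ and $y'$ in $H_{d-2}$. The kernel $\sigma$ is the density of conditional mutual information between thin layers at $y$ and $y'$, known as the entanglement density \cite{FLP}. Increasing $\gamma$ enlarges the region, so Equ.~(\ref{eq:mono}) gives $\sigma\geq0$.

To compute $\sigma$, we trade the deformation $\gamma$ for a change of state $\Omega\to e^{-iQ}\Omega$. Here $Q=\int T^{(2)}_{ij}\eta^id\Sigma^j$, where $\eta$ is a compactly supported vector field equal to $\gamma\,\partial_U$ at $U=V=0$. The modular Hamiltonian of a cut of the horizon is \cite{FLPW,CTT}
\begin{equation}
K=2\pi\int dy\int_{V(y)}^\infty dV\,\big(V-V(y)\big)T_{VV}\,,
\end{equation}
summed over both copies. We only need its first variation about $V(y)=0$. Any additional term localized on the cut in copy 1 commutes with $Q$. The first law $\delta S=\delta\langle K\rangle$ then gives
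\begin{equation}
f_{R[\gamma]}(y)=-2\pi\int_0^\infty dV\,\delta\langle T^{(1)}_{VV}(V,y)\rangle\,,\qquad\delta\langle\,\cdot\,\rangle=i\langle[Q,\,\cdot\,]\rangle\,.\label{eq:firstlaw}
\end{equation}

Take $Q=\int dy'dU\,\eta(U,y')T^{(2)}_{UU}$ on the plane $V=0$, and define
\begin{equation}
W(x,r)=\big\langle T^{(1)}_{VV}(0,V,y)\,T^{(2)}_{UU}(U,0,y')\big\rangle\,,\qquad x=UV\,.
\end{equation}
Translation along a horizon generator is produced by an isometry with a positive charge, so $W$ is analytic off the real $x$ axis. By locality its only cut is $x\leq-2-2\cosh r$, where the points are causally connected through the boundary. At large $x$ the first point approaches the boundary, and $W$ falls as $x^{-2-\Delta}$ with $\Delta>0$ a boundary dimension.

For $V>0$ the commutator $\langle[T^{(1)}_{VV},T^{(2)}_{UU}]\rangle$ is the discontinuity $D(X)=W(-X+i0)-W(-X-i0)$ at $X=-UV$. Its primitive $H(X)=\int_0^XD$ vanishes near $X=0$, and the falloff of $W$ gives $H(\infty)=0$. Cutting off the $V$ integral in Equ.~(\ref{eq:firstlaw}) at $\Lambda$, we get
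\begin{equation}
f=2\pi i\int dy'\lim_{\Lambda\to\infty}\int_{-\infty}^0\frac{dU}{|U|}\,\eta(U,y')H(\Lambda|U|)=2\pi i\int dy'\,\gamma(y')\int_0^\infty\frac{dX}{X}H(X)\,.
\end{equation}
After one integration by parts, the dispersion relation is $W(x)=-\frac1{2\pi i}\int_0^\infty dX\,H(X)(x+X)^{-2}$. Integrating it over $x>0$ and comparing gives
\begin{equation}
\sigma(r)=4\pi^2\int_0^\infty dx\,W(x,r)\,.\label{eq:sigmaW}
\end{equation}

\subsection{The Sum Rule for the Graviton Mass}

We now derive Result 1. The Killing vector
\begin{equation}
\xi=Y_0\,\partial_V-\tfrac12U\,\partial_{Y_0}
\end{equation}
equals $Y_0\partial_V$ on $U=0$. By Equ.~(\ref{eq:firstlaw}), $\int dy\,Y_0f_{R[\gamma]}$ is therefore $-2\pi$ times the $\xi$-charge that crosses the future right horizon of copy 1. This time we place $Q$ on the spacelike slice $U+V=0$. Copy 1 is unperturbed on this slice, so all of that charge must have entered through the boundary. Hence
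\begin{equation}
\int dy\,Y_0\,f_{R[\gamma]}=-2\pi\,i\big\langle[Q,\mathcal J[\zeta]]\big\rangle\,,\label{eq:balance}
\end{equation}
where $\zeta=\xi$ on the part of the right boundary between the slice and $U=0$, and $\zeta=0$ elsewhere.

We evaluate the right-hand side with Equ.~(\ref{eq:JT}). On the support of $Q$ the retarded solution vanishes, and the advanced solution is $w^{\rm adv}=\theta(-U)\,\xi$. Indeed, this field vanishes at late times, it has the required boundary value to the future of the slice, and
\begin{equation}
(\nabla_iw^{\rm adv}_j+\nabla_jw^{\rm adv}_i)\,dx^idx^j=Y_0\,\delta(U)\,dU^2\,.
\end{equation}
This tensor is traceless. It is also transverse, because the generators of $U=0$ have no expansion and $Y_0$ is constant along them. So Equ.~(\ref{eq:proca}) holds. Integrating the shock wave against $\eta$ gives
\begin{equation}
i\big\langle[Q,\mathcal J[\zeta]]\big\rangle=-\mu\int dy'\,Y_0\,\gamma\,.\label{eq:rhs}
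\end{equation}

For the left-hand side of Equ.~(\ref{eq:balance}) we use Equ.~(\ref{eq:linear}) with $\gamma\geq0$, so that the integrals can be exchanged. The mean of the vector $y$ over a sphere of radius $r$ around $y'$ is $y'\cosh r$. Thus
\begin{equation}
\int dy\,Y_0\,f_{R[\gamma]}=\Big(\int dy\,\sigma\cosh r\Big)\int dy'\,Y_0\,\gamma\,.
\end{equation}
Comparing with Equ.~(\ref{eq:rhs}) gives $\int dy\,\sigma\cosh r=2\pi\mu$. With Equ.~(\ref{eq:mass}), this is Equ.~(\ref{eq:R1}).

If $\Omega$ is a product state then $W=0$, and so $M=0$. Conversely, if $M=0$ then $\langle JJ\rangle=0$, and $J=0$ by the Reeh-Schlieder theorem. The isometry charges of copy 1 are then conserved by themselves and annihilate $\Omega$. In any correlator we may therefore move the operators of copy 1 to infinity without changing its value, and clustering shows that it factorizes. This last argument follows the reasoning of \cite{ACK}, and it completes Result 1.

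\subsection{From the Closed Universe to the Black Hole}\label{sec:reduction}

Next we bound $s$ by shape derivatives in $\Omega$. Let $x_i=(U_i,V_i)$ label a surface $\{x_i\}\times H_{d-2}$ in copy $i$. Let $R(x_1,x_2)$ be the region to the right of both surfaces, and $g(x_1,x_2)$ its entropy per unit area of $H_{d-2}$. Only derivatives of $g$ will be used. Its growth with $u_1-u_2$ is of the type studied in \cite{HM}.

Denote by $S_\ell$ the entropy in $\Psi$ of a slab of length $\ell$ in copy 1. The Araki-Lieb inequality gives
\begin{equation}
S\geq S_{L-\ell}-S_\ell=\int_\ell^{L-\ell}du\,\partial_uS_u\,.
\end{equation}
Since $\Psi$ is pure, $S_u$ is also the entropy of the slab $[u,L]$ together with all of copy 2. This region contains the slab $[u,u+\ell]$ of copy 1 and the slab $[u-b,u+\ell]$ of copy 2, for any fixed $b$, and it shares the moving end with them. By Equ.~(\ref{eq:ssa}), $\partial_uS_u$ is at least the derivative of the entropy of this pair with respect to that end.

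We take the large-volume limit and then $\ell\to\infty$. The two slabs become half-infinite and meet on the conformal boundary, so they exhaust a Cauchy slice of $R(x_1,x_2)$ with $u_1-u_2=b$. The times in the two copies can be chosen freely, because $S$ does not depend on them. Hence, for all $x_1$ and $x_2$ in the interior,
\begin{equation}
s\geq\partial_{u_1}g(x_1,x_2)=(V_1\partial_{V_1}-U_1\partial_{U_1})\,g\,.\label{eq:slower}
\end{equation}
By continuity this also holds at $U_1=0$.

For an upper bound, apply strong subadditivity to the slabs $[\ell,L]$ and $[-\ell,2\ell]$. They cover copy 1 and intersect in two slabs of length $\ell$, whose joint entropy we call $S_\cap$. Strong subadditivity also makes $S_u$ concave in $u$. Together these give
\begin{equation}
S\leq S_{L-\ell}+S_{3\ell}-S_\cap\leq(L-2\ell)\,\partial_\ell S_\ell+\big[S_\ell+S_{3\ell}-S_\cap\big]\,.
\end{equation}
The bracket is cutoff independent and of order $A$ at fixed $\ell$. Therefore
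\begin{equation}
s\leq\lim_{\ell\to\infty}\partial_\ell S_\ell/A\,,\label{eq:supper}
\end{equation}
with the right-hand side evaluated in $\Omega$.

\subsection{The Lower Bound for General Matter}\label{sec:lower}

Fix $0<\kappa<1$ and choose
\begin{equation}
(p_1,q_1)=(0,1)\,,\qquad(p_2,q_2)=\Big(\frac{\kappa}{2-\kappa},1\Big)\,,\label{eq:points}
\end{equation}
so that $U_1=0$ and $V_1=2$. The closed domain of dependence of $R(x_1,x_2)$ contains every point of copy $i$ with
\begin{equation}
q\geq1\,,\qquad p\leq p_i\,.\label{eq:wedge}
\end{equation}
To see this, note that $p$ and $q$ never decrease along a future-directed causal curve and are continuous across the boundary. Let the left part of the Cauchy slice reach the left boundary at $p>p_2$. Its past then lies in $q\leq1$, and its future in copy $i$ lies in $p\geq p_i$.

We now inscribe a region of the type $R[\gamma]$. The transformation
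\begin{equation}
\tilde U=U\,,\qquad\tilde V=V-2Y_0-U\,,\qquad\tilde Y_0=Y_0+U\,,
\end{equation}
with $\vec Y$ fixed, preserves $-UV-Y_0^2$ and is an isometry. Label the generators of the null plane $\tilde V=0$ by points of $H_{d-2}$, with $\tilde Y_0=\cosh r$. Along them
\begin{equation}
V=2\cosh r-U\,,\qquad Y_0=\cosh r-U\,,\qquad\varrho^2=(1-Ue^{r})(1-Ue^{-r})\,.
\end{equation}
Each generator reaches the crunch $\varrho=0$ at $U=e^{-r}$. For $U\leq\kappa e^{-r}$ we have $1-\kappa\leq\varrho\leq Y_0$, and therefore
\begin{equation}
q\geq\frac{2\cosh r-U}{1+\cosh r-U}\geq1\,,\qquad p=\frac{U}{1+\varrho}\leq\frac{\kappa}{2-\kappa}\,.\label{eq:inside}
\end{equation}
Moreover, $p\leq0$ when $U\leq0$.

Let $R'$ be the region $R[\gamma]$ in the tilded coordinates, with $\gamma$ smooth, compactly supported and $0\leq\gamma\leq\kappa e^{-r}$. It is the causal completion of the part of $\tilde V=0$ with $U<0$ in copy 1 and $U<\gamma$ in copy 2. By Equ.~(\ref{eq:wedge}) and Equ.~(\ref{eq:inside}), $R'\subset R(x_1,x_2)$.

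In copy 1 the two regions are bounded by the cuts $V=2\cosh r$ and $V=2$ of $U=0$, which touch at $r=0$. On this horizon $\delta\tilde V=\delta V$. We can thus combine Equ.~(\ref{eq:mono}) with Equ.~(\ref{eq:linear}). Letting $\gamma$ increase to $\kappa e^{-r}$, we obtain
\begin{equation}
\partial_{V_1}g(x_1,x_2)\geq\kappa\int dy\,\sigma(r)\,e^{-r}\,.\label{eq:key}
\end{equation}
We insert this into Equ.~(\ref{eq:slower}) with $V_1=2$ and send $\kappa\to1$. This gives the inequality in Equ.~(\ref{eq:R2}). Its second form follows from the sum rule and $e^{-r}=(1-\tanh r)\cosh r$.

If $M>0$, the non-negative function $\sigma$ is not zero, so $s>0$. If $M=0$, the state $\Omega$ is a product and is invariant under boosts of copy 1 alone, so $\partial_{u_1}g=0$. In a product state the entropies of the two slabs of Sec.~\ref{sec:reduction} add, which gives $\partial_{u_1}g=-\lim_{\ell\to\infty}\partial_\ell S_\ell/A$. Equ.~(\ref{eq:supper}) then implies $s=0$. This completes Result 2.

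\subsection{The Two-Sided Bound for Conformal Matter}

A transparent state has more symmetry. After we remove the Weyl factor $\varrho^2$ from Equ.~(\ref{eq:kruskal}), the two copies join into ${\rm dS}_2\times H_{d-2}$. The de Sitter factor is the unit hyperboloid of the quadratic form $-Z_UZ_V+Z_3^2$, with $Z=(U,V,\pm1)/\varrho$ and the sign labelling the copy. Its isometries are conformal symmetries of $\Omega$.

The Weyl rescaling changes entropies only by local terms that depend on $p_iq_i$. These drop out of $\partial_{u_i}$, and out of $\partial_{V_1}$ at $U_1=0$. Up to such terms $g=\Phi(z)$, where
\begin{equation}
z=\frac{1-Z(x_1)\cdot Z(x_2)}{2}=\frac{(1+p_1q_2)(1+p_2q_1)}{(1-p_1q_1)(1-p_2q_2)}\,.
\end{equation}
Define $c(z)=z\,\Phi'(z)$ for $z\geq1$. At $p_1=0$ we have $V_1=2q_1$, so
\begin{equation}
\partial_{V_1}g=c(z)\,\frac{p_2}{2(1+p_2q_1)}\,.\label{eq:cforce}
\end{equation}

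First put $x_1$ at $p_1=q_1=0$, fix $p_2>0$, and increase $q_2$ from $0$ to $1/p_2$. The region shrinks while $z$ runs from $1$ to $\infty$. By Equ.~(\ref{eq:mono}), $c$ is non-increasing.\footnote{This monotonicity is the entropic $c$-theorem \cite{CH} in de Sitter space \cite{AT}. For $d=3$ it is the corner inequality of \cite{CHL}, which was used at real opening angles in \cite{BWK}.} At $q_2=0$ the region is $R[\gamma]$ with the constant cut $\gamma=2p_2$. Comparing Equ.~(\ref{eq:linear}) with Equ.~(\ref{eq:cforce}) gives $c(1)=4\int dy\,\sigma$.

Next take the points in Equ.~(\ref{eq:points}). They have $z=1/(1-\kappa)$ and $\partial_{V_1}g=\kappa\,c(z)/4$. Equ.~(\ref{eq:key}) then gives $c(z)\geq4\int dy\,\sigma e^{-r}$ for every $z>1$.

Finally, we identify $s$ with $c(\infty)$. As $u_2\to-\infty$ we have $z\to\infty$ and $\partial_{u_1}\log z\to1$, so Equ.~(\ref{eq:slower}) gives $s\geq c(\infty)$. A slab of length $\ell$ at time $t$ is a de Sitter interval with $z=\tan^2t\,\sinh^2(\ell/2)$, so Equ.~(\ref{eq:supper}) gives $s\leq c(\infty)$. Altogether,
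\begin{equation}
4\int dy\,\sigma\,e^{-r}\leq s\leq4\int dy\,\sigma\,.\label{eq:window}
\end{equation}

It remains to do the integrals. Let $C_T$ be the standard coefficient of the stress tensor two-point function, and let $B=2+2\cosh r$. The squared chordal distance between the two points in $W$ is $x+B$, and the $VU$ component of the inversion tensor is $-B/[2(x+B)]$. Using Equ.~(\ref{eq:sigmaW}),
\begin{equation}
W=\frac{C_TB^2}{4(x+B)^{d+2}}\,,\qquad\sigma(r)=\frac{\pi^2C_T}{(d+1)B^{d-1}}\,.
\end{equation}
This agrees with the entanglement density of \cite{FLP}. In terms of $k=\tanh(r/2)$,
\begin{equation}
\sigma\,dy=C\,(1-k^2)k^{d-3}dk\,,\qquad C=\frac{\pi^2C_T\,{\rm Vol}(S^{d-3})}{2^d(d+1)}\,.
\end{equation}
Since $\cosh r=\frac{1+k^2}{1-k^2}$ and $e^{-r}=\frac{1-k}{1+k}$, we find
\begin{equation}
\int dy\,\sigma\,\big(\cosh r,\ 1,\ e^{-r}\big)=\frac{2C}{d(d-2)}\Big(d-1,\ 1,\ \frac1{d-1}\Big)\,.\label{eq:moments}
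\end{equation}
The first entry is $M^2/8G$ by the sum rule. Substituting the other two into Equ.~(\ref{eq:window}) gives Result 3.

\subsection{Summary}

Under the assumptions of Sec.~\ref{sec:assumptions}, the mass and the entropy are controlled by three moments of one non-negative function.
\begin{itemize}
\item \textbf{1)} The moment $\int\sigma\cosh r$ equals $M^2/8G$, for any matter.
\item \textbf{2)} The moment $\int\sigma e^{-r}$ bounds the entropy density from below, for any matter. The weight $e^{-r}$ is the affine length available to a light ray before the crunch.
\item \textbf{3)} In a transparent state the moment $\int\sigma$ bounds the entropy density from above, and the ratios of the three moments depend only on $d$.
\end{itemize}

\section{Comments on Earlier Work and Implications}\label{sec:comments}

\subsection{Geng's Two Models}

For any transparent state, Equ.~(\ref{eq:R1}) and Equ.~(\ref{eq:moments}) give
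\begin{equation}
M^2=\frac{2^{3-d}\pi^{\frac d2+1}(d-1)}{(d+1)\,\Gamma(\frac d2+1)}\,GC_T\,.
\end{equation}
A conformal scalar has $C_T=d\,\Gamma(\frac d2)^2/[4(d-1)\pi^d]$, so $M^2=2^{2-d}\pi^{1-\frac d2}\Gamma(\frac d2)\,G/(d+1)$. This is exactly the one-loop mass of \cite{ACK} that is used in \cite{Geng}. It is an independent check of the sum rule in every dimension.

For holographic matter, take a smooth bulk $d\chi^2+a(\chi)^2ds_d^2$ that connects the two copies, with Newton's constant $G_{d+1}$. A massless transverse traceless wave has a radial profile obeying $(a^d\psi')'=0$, and the resulting stress tensor \cite{Arav} gives $\mu^{-1}=16\pi G_{d+1}\int d\chi\,a^{-d}$ in Equ.~(\ref{eq:response}). The extremal surface \cite{HRT} lies at the minimum $a_*=a(\chi_*)$, at the time when the closed universe has its largest volume $\mathcal V$. Thus
\begin{equation}
\frac{M^2}{G}=\frac1{G_{d+1}\int d\chi\,a^{-d}}\,,\qquad S=\frac{a_*^{d-1}\mathcal V}{4G_{d+1}}\,.
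\end{equation}
The braneworld of \cite{Geng} in its localization limit has $a=\cosh\chi$. It therefore has $S=I_dM^2\mathcal V/4G$, where $I_d=\sqrt\pi\,\Gamma(\frac d2)/\Gamma(\frac{d+1}2)$. For the universe Equ.~(\ref{eq:universe}), $\mathcal V=LA\,(d-2)^{\frac{d-2}2}(d-1)^{-\frac{d-1}2}$. The ratio of $s$ to the upper bound in Equ.~(\ref{eq:R3}) is then $\pi/4$ for $d=3$ and $4/(3\sqrt3)$ for $d=4$, and it tends to $\sqrt{\pi/2e}$ at large $d$. Both bounds hold in these cases, and the upper one cannot be lowered by as much as a quarter.

In holographic theories one can also remove the average from Equ.~(\ref{eq:R2}), by adapting the two-dimensional argument of \cite{KKOSW}. The null energy condition $aa''\leq1+a'^2$ says that $(1+a'^2)/a^2$ does not increase in the direction of growing $a$. At every critical point of $a$ this quantity is at most $a_*^{-2}$, so the same is true everywhere. Hence $a\leq a_*\cosh[(\chi-\chi_*)/a_*]$, which gives
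\begin{equation}
S\geq\frac{I_d}{4G}M^2\mathcal V\,.\label{eq:holo}
\end{equation}
This holds in the FRW universe as well, and the braneworld of \cite{Geng} saturates it.

\subsection{The Hilbert Space of the Observer}

Suppose, with \cite{HUZ,Geng}, that the closed universe by itself has one state. Passing to the fundamental description then contracts copy 1 with a fixed bra $\langle\alpha|$. Operators $O$ inside the universe produce the states $\langle\alpha|O|\Psi\rangle$ of the external system. These span the support $\mathcal H$ of its density matrix, so $\dim\mathcal H\geq e^S$. For transparent states, at leading order in the volume,
\begin{equation}
\log\dim\mathcal H\geq\frac{M^2LA}{2G(d-1)^2}\,.
\end{equation}
Equ.~(\ref{eq:R2}) gives the corresponding statement for general matter. In the continuum the exact support is infinite dimensional, and the bound concerns the effective dimension $e^S$. Since we used only Assumption 2 about $\Psi$, no truncation of the external system that respects that assumption can go below it.

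\subsection{Conformal Interfaces in Two Dimensions}

For $d=2$ the horizon is a point. Equ.~(\ref{eq:sigmaW}) gives $\sigma=c_{LR}/24$, so $M^2/G$ corresponds to $c_{LR}/3$, while $s=c_{\rm eff}/6$. There is no crunch at $t=\pi/2$, and the cut in Sec.~\ref{sec:lower} can be pushed up to $U=2$. The same argument then gives $s\geq4\sigma$, which is the theorem $c_{LR}\leq c_{\rm eff}$ of \cite{GKOW}. The two bounds in Equ.~(\ref{eq:R3}) coincide at $d=2$, as they must for a trivial interface.

\subsection{Entanglement Islands and the Page Time}

Result 3 also sharpens the link between graviton mass and islands \cite{GK}. Regard copy 2 as a transparent bath for the eternal black hole with a large horizon $\Sigma$. Take the radiation to be the part of copy 2 between two surfaces at fixed radius, one in each exterior, both at Killing time $T$. They have $z\propto e^{2T}$, so the semiclassical entropy grows as $2sAT$. By the island rule \cite{AMM}, it saturates at about $A/2G$. For $M^2\ll1$ this gives the estimate $T_{\rm Page}\simeq1/(4Gs)$, and hence
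\begin{equation}
\frac{d-1}{2M^2}\lesssim T_{\rm Page}\lesssim\frac{(d-1)^2}{2M^2}
\end{equation}
for any conformal matter.

\section{Conclusions and Discussions}\label{sec:conclusion}

We have shown that the graviton mass of an entangled closed universe is a moment of the conditional mutual information with the external system. For the compactified black hole interior, a nonzero mass is equivalent to an extensive entanglement entropy. For conformal matter in the transparent state, each determines the other to within a factor of two in $d=3$ and a factor of three in $d=4$.

These are field-theoretic derivations under the assumptions of Sec.~\ref{sec:assumptions}. We have not constructed $\Psi$ for a general interacting theory. As in \cite{Geng}, the entangled state is that of the matter at $G=0$, so the gravitational constraint associated with the isometry $\partial_u$ is not imposed. For a general boundary condition, Equ.~(\ref{eq:R2}) depends on the shape of $\sigma$ as well as on $M$. Equ.~(\ref{eq:holo}) suggests that this dependence can be removed, but we have shown that only for holographic matter.

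In the FRW universe of \cite{Geng} we have established Result 1 and Equ.~(\ref{eq:holo}), but not Results 2 and 3. The upper bound in fact cannot hold there. For $d=3$, a $\mathbb Z_n$ gauge theory on a surface of genus $\mathsf g$ adds $2\mathsf g\log n$ to the entropy. This is extensive, and it leaves the graviton mass unchanged. A lower bound may well hold. For transparent states in $d=3$ the entropy density on the hyperbolic plane is $F/2\pi$, with $F$ the sphere free energy \cite{CHM}, so it would amount to an upper bound on $C_T/F$. Such a bound has been conjectured \cite{BCLM}, and to our knowledge it has been derived only with additional holographic entropy inequalities \cite{Grimaldi}.

\end{document}
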